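# Relaxed symmetries of finite random partitions: rates of convergence to exchangeability

Claude

*Autonomous unpublished manuscript*

**Abstract.** An infinite random partition is exchangeable if it is spreadable, or if it is partially exchangeable and stationary (PES). Both implications fail for partitions of $[n]$, and Gnedin asked how far the two relaxed symmetries then are from exchangeability. We measure this by the total variation distance from the restriction to $[k]$ to the nearest exchangeable partition. For PES partitions we show that the largest possible distance is of exact order $\min(1,k^4/n^2)$ for all $5\le k\le n$. For spreadable partitions we prove an upper bound of order $k\sqrt{\beta}/n$, where $\beta$ is the expected number of blocks among the first $k$ elements, and we show that it is attained for $\beta$ up to $(k/\log k)^{1/3}$. For fixed $k\ge5$ the optimal rates are therefore $n^{-2}$ and $n^{-1}$. As $k$ grows the comparison is reversed: PES partitions can stay away from exchangeability from $k\asymp n^{1/2}$ on, while spreadable partitions cannot before $k\asymp n^{2/3}$.

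*AMS subject classifications: 60G09, 60C05.*

## 1 Introduction to relaxed symmetries of random partitions

Let $\mathcal P_n$ be the set of partitions of $[n]=\{1,\dots,n\}$. The least element of a block is its *starter*. The *shape* of $\pi\in\mathcal P_n$ is the list of its block sizes, in increasing order of the starters. Permutations of $[n]$ act on $\mathcal P_n$ by relabelling.

For a random partition $\Pi$ of $[n]$ and $T\subseteq[n]$, we write $\Pi|_T$ for the restriction to $T$. When comparing laws, we identify $T$ with $[\#T]$ by the increasing bijection. We set $\Pi_k=\Pi|_{[k]}$ and denote its law by $P_k$.

**Definition 1.** A random partition $\Pi$ of $[n]$ is

- *exchangeable* if its law is invariant under all permutations of $[n]$;
- *spreadable* if the law of $\Pi|_T$ depends only on $\#T$;
- *partially exchangeable* if $\mathbb P(\Pi=\pi)$ depends only on the shape of $\pi$;
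- *PES* if it is partially exchangeable and *stationary*, meaning that $\Pi|_{\{2,\dots,n\}}$ has law $P_{n-1}$.

Partial exchangeability was introduced by Pitman [10]. For partitions of $\mathbb N$, spreadability implies exchangeability by a theorem of Kallenberg [9, Corollary 7.41]. So does the PES property, by a recent theorem of Pitman and Yakubovich, which we quote from [6]. Finite spreadable sequences are studied in [8].

Gnedin [6] asked how much the two relaxed symmetries differ from exchangeability on a finite set. He approached this through the polytopes of such laws, and found non-exchangeable extreme points of both kinds for $n=5$.

We answer the question in total variation, in the spirit of the finite de Finetti theorem of Diaconis and Freedman [4]. Write $\|\cdot\|$ for the $\ell^1$ norm and put
$$d(\Pi_k)=\min\left\{\tfrac12\|P_k-Q\|:\ Q\text{ an exchangeable law on }\mathcal P_k\right\}.$$
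Let $\delta_{\rm pes}(n,k)$ and $\delta_{\rm spr}(n,k)$ be the suprema of $d(\Pi_k)$ over PES and over spreadable partitions $\Pi$ of $[n]$. By compactness, the two infinite theorems say that both quantities tend to $0$ as $n\to\infty$ with $k$ fixed. To our knowledge, no rate was known in either case.

Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

**Theorem 2.** *We have $\delta_{\rm pes}(n,k)=0$ for $k\le4$, and for all $5\le k\le n$,*
$$c\min\left(1,\frac{k^4}{n^2}\right)\ \le\ \delta_{\rm pes}(n,k)\ \le\ C\min\left(1,\frac{k^4}{n^2}\right).$$

The exponents reflect a cancellation. Place $k$ consecutive elements after a long initial segment. Their law can only fail to be exchangeable because of blocks that miss this segment and contain at least two of the $k$ elements. One such block occurs with probability $O(k^2/n)$. We show that stationarity removes its first-order effect, and that it need not remove the joint effect of two such blocks.

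For spreadable partitions the number of blocks matters. Let $\beta_k$ be the expected number of blocks of $\Pi_k$.

**Theorem 3.**

(i) *For every spreadable partition of $[n]$ and every $k\le n$,*
$$d(\Pi_k)\le C\,\frac{k\sqrt{\beta_k}}{n}.$$

(ii) *For $5\le k\le n$ and every integer $1\le D\le(k/\log k)^{1/3}$, there is a spreadable partition of $[n]$ with at most $3D$ blocks such that*
$$d(\Pi_k)\ge c\min\left(1,\frac{k\sqrt D}{n}\right).$$

Using $\beta_k\le k$ in (i) and the largest allowed $D$ in (ii), we obtain the following.

**Corollary 4.** *For $5\le k\le n$,*
$$c\min\left(1,\frac{k^{7/6}}{n(\log k)^{1/6}}\right)\ \le\ \delta_{\rm spr}(n,k)\ \le\ C\,\frac{k^{3/2}}{n}.$$
*Together with Theorem 2, this gives the following as $n\to\infty$.*

(a) *For fixed $k\ge5$, $\delta_{\rm pes}(n,k)\asymp n^{-2}$ and $\delta_{\rm spr}(n,k)\asymp n^{-1}$.*

(b) *$\delta_{\rm pes}(n,k)\to0$ if and only if $k=o(n^{1/2})$.*

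(c) *$\delta_{\rm spr}(n,k)\to0$ if $k=o(n^{2/3})$, while $\delta_{\rm spr}(n,k)\ge c$ if $k\ge n^{6/7}(\log n)^{1/7}$.*

Thus neither symmetry is uniformly closer to exchangeability than the other. Letting $n\to\infty$ in the upper bounds recovers both infinite theorems.

The answer is complete, up to constants, for PES partitions. For spreadable partitions it is complete for fixed $k\ge5$, and for the numbers of blocks covered by Theorem 3(ii). We do not determine the exact power of $k$ when the number of blocks is unrestricted.

Section 2 contains elementary structural results. In Section 3 we construct the examples that give all the lower bounds. Section 4 lists the standard inequalities that we use. The upper bounds are proved in Section 5 for PES partitions and in Section 6 for spreadable partitions. Section 7 discusses what remains open, and a moment estimate is deferred to the appendix.

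## 2 Laws of single blocks

### 2.1 Restrictions and rearrangements

All the properties in Definition 1 pass from $\Pi$ to $\Pi_k$. Hence $d(\Pi_k)$ is non-decreasing in $k$, and both $\delta_{\rm pes}(n,k)$ and $\delta_{\rm spr}(n,k)$ are non-increasing in $n$. If $\Pi$ is stationary, then by induction its restriction to any interval of $k$ integers has law $P_k$.

Let $\overline P_k$ be the average of $\sigma P_k$ over all permutations $\sigma$ of $[k]$. For every $\sigma$ and every permutation-invariant finite measure $Q$ on $\mathcal P_k$, the triangle inequality gives
$$\tfrac14\|P_k-\sigma P_k\|\ \le\ d(\Pi_k)\ \le\ \tfrac12\|P_k-\overline P_k\|\ \le\ \|P_k-Q\|. \tag{1}$$

We will use partial exchangeability mainly through the following observation.

> **(M)** Remove some non-starters from a partition and reinsert each of them anywhere after the starter of its block, keeping the relative order of all other elements. The shape does not change, and so neither does the probability.

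### 2.2 The law of a block

**Proposition 5.** *Let $\Pi$ be a PES partition of $[n]$ and let $\varnothing\ne S\subseteq T\subseteq[n]$. The probability that $S$ is a block of $\Pi|_T$ depends only on $\#S$ and $\#T$. It is at most $1\big/\binom{\#T-1}{\#S-1}$.*

**Proof.** Let $f(S)$ be the probability that $S$ lies within one block. By stationarity we may translate $S$ so that it contains $1$. By (M) we may then move its other elements to $2,\dots,\#S$. So $f(S)$ depends only on $\#S$.

The probability that $S$ is a block of $\Pi|_T$ equals
$$\sum_{S\subseteq S'\subseteq T}(-1)^{\#(S'\setminus S)}f(S'),$$
which proves the first claim. The subsets of $T$ of size $\#S$ that contain a given element correspond to disjoint events of equal probability. This proves the second claim. ∎

This already shows that $\delta_{\rm pes}(n,k)=0$ for $k\le4$. The three partitions of $[4]$ into two pairs have the same shape, hence the same probability. Proposition 5 then shows that the six partitions into a pair and two singletons have equal probabilities. It shows the same for the four partitions into a triple and a singleton, and for the three partitions of $[3]$ into a pair and a singleton. So $\Pi_k$ is exchangeable for $k\le4$.

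## 3 Examples

Our first example is a move-to-front list of bounded length. The link between move-to-front rules and size-biased orderings is classical, see Donnelly [5]. Here the bounded length allows us to prescribe the frequencies of new items while keeping partial exchangeability for $n$ steps.

**Example 6 (A list with periodic input).** Let $\gamma=1/200$ and $\theta=\gamma/n$. Let $\ell\ge1$ be such that $k=5\ell$ satisfies $k\le n$ and $k^2\le5n$. Define $\alpha:\mathbb Z/2\ell\mathbb Z\to\{0,1\}$ by $\alpha(\phi)=1$ for $\phi\in\{0,\dots,\ell-1\}$ and $\alpha(\phi)=0$ otherwise.

Consider a list of $n$ distinct items, each with an *activity* in $\{0,1\}$, together with a *phase* $\phi\in\mathbb Z/2\ell\mathbb Z$. At each step, exactly one of the following happens.

- An item of the list is output and moved to the front. An item of activity $a$ is chosen with probability $\theta a$.
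- With the remaining probability, which is at least $1-\gamma$, a *creation* occurs. A new item of activity $\alpha(\phi)$ is output and put at the front, the last item is deleted, and $\phi$ increases by one.

The phase and the ordered activities form a finite Markov chain. Start it from a stationary distribution. Let $\Pi$ be the partition of $[n]$ in which two times share a block if the same item is output at both. Then $\Pi$ is stationary.

*Partial exchangeability.* Call a step a *discovery* if its item has not been output before, and a *repeat* otherwise. The items output so far occupy the top of the list. There are at most $n-1$ of them before each of the $n$ steps, so none of them is deleted.

Let $h$ record the initial state and, for each successive discovery, whether it is a creation or else which initial item is chosen. Repeats only permute the items already output. Hence the probability of each discovery is determined by the earlier entries of $h$. If $\pi$ has shape $(\lambda_1,\dots,\lambda_b)$, then
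$$\mathbb P(\Pi=\pi)=\sum_h w(h)\prod_{j=1}^b\big(\theta a^{(j)}(h)\big)^{\lambda_j-1}.$$
Here $h$ ranges over records of $b$ discoveries, $a^{(j)}(h)$ is the activity of the $j$th item discovered, and $w(h)$ does not depend on $\pi$. So $\Pi$ is PES.

*Asymmetry.* Split $[k]$ into consecutive intervals $G_1,\dots,G_5$ of length $\ell$. For $r\in\{2,3\}$, let $A_r$ be the event that $\Pi_k$ consists of singletons and two pairs $\{i,j\}$, $\{i',j'\}$ with
$$i\in G_1,\qquad i'\in G_r,\qquad j\in G_4,\qquad j'\in G_5.$$
A permutation that interchanges $G_2$ and $G_3$ maps $A_2$ to $A_3$.

Let $a_t$ be the activity of the item output at time $t$, and put $u_r=\ell^{-1}\sum_{t\in G_r}a_t$. Let $E$ be the event that the first $k-2$ outputs are distinct. By (M) we may move $j$ and $j'$ to $k-1$ and $k$. So each partition above has probability $\theta^2\,\mathbb E[a_ia_{i'};E]$, and
$$\mathbb P(A_3)-\mathbb P(A_2)=\theta^2\ell^4\,\mathbb E[u_1(u_3-u_2);E]. \tag{2}$$

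Let $\phi_0$ be the initial phase and put $\bar u_r=\ell^{-1}\sum_{t\in G_r}\alpha(\phi_0+t-1)$. Then $\bar u_3=\bar u_1$ and $\bar u_2=1-\bar u_1$. If $\phi_0$ were uniform, we would have $\mathbb E\bar u_1=\frac12$ and $\mathbb E\bar u_1^2=\frac13+\frac1{6\ell^2}$, and so
$$\mathbb E[\bar u_1(\bar u_3-\bar u_2)]\ge\tfrac16.$$
There are three corrections.

1. By stationarity, the probability of being in a given phase and making a creation is the same for all phases. So every phase has probability at least $(1-\gamma)/(2\ell)$. This costs at most $2\gamma$.
2. Let $Z$ be the number of steps up to time $3\ell$ that are not creations. The two sums defining $u_r$ and $\bar u_r$ have at least $\ell-Z$ terms in common, so $|u_r-\bar u_r|\le Z/\ell$ for $r\le3$. Since $\mathbb EZ\le3\ell\gamma$, this costs at most $9\gamma$.
3. We have $\mathbb P(E^c)\le k^2\theta/2\le3\gamma$.

The expectation in (2) is therefore at least $\frac16-14\gamma>\frac1{12}$. By (1),
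$$d(\Pi_k)\ge\theta^2\ell^4/24. \qquad\square$$

**Proof of the lower bound in Theorem 2.** Given $5\le k\le n$, use Example 6 with
$$\ell=\max\big(1,\lfloor\min(k,\sqrt n)/5\rfloor\big).$$
Then $5\ell\le k$, $(5\ell)^2\le5n$ and $\ell\ge\min(k,\sqrt n)/10$. Hence $d(\Pi_k)\ge d(\Pi_{5\ell})\ge c\min(k^4/n^2,1)$. ∎

Our second example tilts an i.i.d. sequence by ordered products of quaternions. Write $\langle q\rangle$ for the coefficient of $\mathbf k$ in a quaternion $q$. The linear map that fixes $1,\mathbf i,\mathbf j$ and negates $\mathbf k$ reverses products. Therefore
$$\langle q_N\cdots q_1\rangle=-\langle q_1\cdots q_N\rangle\qquad\text{if }\langle q_1\rangle=\dots=\langle q_N\rangle=0. \tag{3}$$

**Lemma 7.** *Let $g_1,g_2,\dots$ be i.i.d. quaternions of the form $\cos\varphi+e\sin\varphi$, where $e$ is a unit vector in the span of $\mathbf i,\mathbf j$, $\varphi\in[0,\pi/2]$ and $\sin\varphi\le\rho\le1$. Suppose that $m=\mathbb Eg_1$ is real. Then $F_N=\langle g_1\cdots g_N\rangle$ has a symmetric law and vanishes for $N\le1$. For $N\ge2$,*
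$$\mathbb EF_N^4\le C\rho^8N^4,\qquad \mathbb EF_N^2\ge\binom N2m^{2(N-2)}\,\mathbb EF_2^2.$$

The proof is in Appendix A.

**Example 8 (Quaternion tilts).** Fix $D\ge1$. Give the letters $j\in[3D]$ probabilities $p_j$ proportional to $j^2$. Group them into *classes* $I_r=\{3r-2,3r-1,3r\}$, $r\in[D]$, and let $w_r$ be the probability of $I_r$. Assume $nw_r\ge1$ for all $r$, and put $\rho_r=(nw_r)^{-1/2}$.

For $j\in I_r$, define $\varphi_j\in[0,\pi/2]$, $e_j$ and $q_j$ by
$$\sin\varphi_j=\rho_r\frac{p_{3r-2}}{p_j}\in\Big[\frac{\rho_r}9,\rho_r\Big],\qquad e_j=\mathbf i\cos\frac{2\pi j}3+\mathbf j\sin\frac{2\pi j}3,\qquad q_j=\cos\varphi_j+e_j\sin\varphi_j.$$
The three $e_j$ of a class sum to zero. So $\sum_{j\in I_r}p_jq_j=w_r-\kappa_r$ is real, with $0\le\kappa_r\le w_r\rho_r^2=1/n$.

For a word $x$ of any length, let $F_r(x)$ be the $\mathbf k$-coefficient of the ordered product of the $q_{x_t}$ over those $t$ with $x_t\in I_r$. Then $|F_r|\le1$. Let $X\in[3D]^n$ have density
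$$f=\prod_{r=1}^D(1+F_r)\ge0$$
with respect to $p^{\otimes n}$. Let $\Pi$ be the partition of $[n]$ according to the values of $X$.

*Spreadability.* For $S\subseteq[D]$, the function $F_S=\prod_{r\in S}F_r$ is a fixed linear functional of an ordered product in the tensor power $\mathbb H^{\otimes S}$ of the real algebra of quaternions. Each letter contributes one factor to this product. A letter $j\in I_r$ with $r\in S$ contributes $q_j$ in coordinate $r$ and $1$ in the other coordinates, and any other letter contributes the identity.

Under $p$, the mean of this factor is the scalar $m_S=1-\sum_{r\in S}\kappa_r\in[0,1]$. So integrating out a letter multiplies $F_S$ by $m_S$, wherever that letter stands. It follows that $f$ integrates to one, and that every subword of $X$ of length $k$ has density
$$f_k=\sum_{S\subseteq[D]}m_S^{\,n-k}F_S \tag{4}$$
with respect to $p^{\otimes k}$. Thus $\Pi$ is spreadable, and it has at most $3D$ blocks. We estimate its asymmetry in two regimes.

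(a) *Five elements.* Take $D=1$, so that $(p_1,p_2,p_3)=(1,4,9)/14$. By (3) and (4),
$$P_5(123|45)-P_5(12|345)=2m_{\{1\}}^{\,n-5}\sum_{a\ne b}p_a^3p_b^2\,\sin(3\varphi_a)\sin(2\varphi_b)\,\sin\frac{2\pi(b-a)}3.$$
As $n\to\infty$, the sum multiplied by $n$ converges to
$$6p_1^2\sum_{a\ne b}p_a^2p_b\sin\frac{2\pi(b-a)}3=-6p_1^2\cdot\frac{\sqrt3}2\cdot\frac{120}{14^3}\ne0.$$
Also $m_{\{1\}}^{n-5}\ge1/4$. Hence $d(\Pi_5)\ge c/n$ for all large $n$. By restricting one such partition to $[n]$, we get a three-block example with this bound for every $n\ge5$.

(b) *Many elements.* Put $\varepsilon=k/n$. We claim that there are absolute constants $k_0\ge5$ and $c_1\in(0,1)$ such that
$$k\ge k_0,\quad D^3\le\frac{k}{648\log k},\quad \varepsilon\sqrt D\le c_1\qquad\Longrightarrow\qquad d(\Pi_k)\ge c\,\varepsilon\sqrt D. \tag{5}$$
Under these conditions $kp_j=\Lambda j^2$ with $\Lambda\ge k/(27D^3)\ge24\log k$. In particular $nw_r\ge kw_r\ge1$. For the rest of this example, expectations are taken under $p^{\otimes k}$.

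Let $N_r$ be the number of letters of class $r$ in the word. Given the sequence of classes, the $F_r$ are independent and each is as in Lemma 7, with $N=N_r$, $\rho=\rho_r$, $m\ge1-\rho_r^2$ and $\mathbb EF_2^2\ge c\rho_r^4$. Since $N_r$ is binomial with mean $kw_r\ge1$, we get
$$\mathbb EF_r^4\le C\varepsilon^4,\qquad \mathbb EF_r^2\ge c\rho_r^4\,k(k-1)w_r^2\,(1-2/n)^{k-2}\ge c\varepsilon^2.$$
Hölder's inequality then gives $\mathbb E|F_r|\ge(\mathbb EF_r^2)^{3/2}(\mathbb EF_r^4)^{-1/2}\ge c\varepsilon$.

Lemma 7 also bounds the conditional second moment of $F_r$ by $C\rho_r^4N_r(N_r-1)$. The factorial moments of the multinomial distribution therefore yield
$$\mathbb EF_S^2\le(C\varepsilon^2)^{\#S}.$$
The functions $F_S$ are orthogonal, by conditional independence and symmetry.

Reversing the word negates each $F_r$, by (3). So $f_k$ minus its reversal equals $2h$, where
$$h=\sum_{\#S\text{ odd}}m_S^{\,n-k}F_S=h_1+h_2$$
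and $h_1$ consists of the terms with $\#S=1$. The signs of the $F_r$ are independent and fair given their absolute values. Khintchine's inequality (Section 4) and Jensen's inequality give
$$\mathbb E|h_1|\ge\frac1{4\sqrt2}\Big(\sum_r(\mathbb E|F_r|)^2\Big)^{1/2}\ge c\,\varepsilon\sqrt D.$$
Moreover $\mathbb Eh_1^2\le CD\varepsilon^2$ and $\mathbb Eh_2^2\le\sum_{j\ge3}(CD\varepsilon^2)^j$. For $c_1$ small enough, we conclude that
$$\mathbb E|h|\ge c\,\varepsilon\sqrt D,\qquad(\mathbb Eh^2)^{1/2}\le C\varepsilon\sqrt D. \tag{6}$$

It remains to pass from words to partitions. Call a word *good* if each letter $j$ occurs between $\Lambda(j^2-j/2)$ and $\Lambda(j^2+j/2)$ times. These intervals are disjoint and do not contain $0$, so distinct good words induce distinct partitions. By Chernoff's bound, the set $B$ of words that are not good has probability at most $6De^{-\Lambda/12}\le6/k$. If $\sigma$ is the reversal of $[k]$, then
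$$\tfrac12\|P_k-\sigma P_k\|\ \ge\ \mathbb E|h|-2\,\mathbb E[|h|;B]\ \ge\ \mathbb E|h|-2(\mathbb Eh^2)^{1/2}(6/k)^{1/2}.$$
With (1) and (6), this proves (5) for $k_0$ large enough. $\square$

**Proof of Theorem 3(ii).** Enlarge $k_0$ so that $k\ge648\log k$ for $k\ge k_0$. If $k<k_0$ or $c_1n<k_0$, Example 8(a) suffices, because then $\min(1,k\sqrt D/n)\le C/n$.

Otherwise, if $k>c_1n$, apply (5) with one class and with $\lfloor c_1n\rfloor$ in place of $k$, and use monotonicity in $k$.

In the remaining case $k_0\le k\le c_1n$, apply (5) with $D$ replaced by
$$D'=\min\big(\max(1,\lfloor D/9\rfloor),\ \lfloor(c_1n/k)^2\rfloor\big).$$
This number is at most $D$, satisfies the conditions of (5), and has $k\sqrt{D'}/n\ge c\min(1,k\sqrt D/n)$. ∎

## 4 Background

### 4.1 Divergences

For probability laws $P,Q$ on a finite set, define the Hellinger and Le Cam divergences
$$H^2(P,Q)=\sum_x\big(\sqrt{P(x)}-\sqrt{Q(x)}\big)^2,\qquad\Delta(P,Q)=\sum_x\frac{(P(x)-Q(x))^2}{P(x)+Q(x)},$$
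with $0/0=0$. Write $\mathrm{KL}$ for relative entropy, with natural logarithms. Then $H$ is a metric and
$$\tfrac12\|P-Q\|\le H(P,Q),\qquad H^2\le\Delta\le2H^2,\qquad H^2\le\mathrm{KL}. \tag{7}$$
The divergence $\Delta$ is jointly convex. It does not increase when the same map is applied to both laws.

### 4.2 Four inequalities

- **Efron–Stein** [2, Theorem 3.1]. Let $F$ be a square integrable function of independent variables $U_1,\dots,U_k$, and let $F^{(j)}$ be obtained by resampling $U_j$. Then $\operatorname{Var}F\le\frac12\sum_j\mathbb E(F-F^{(j)})^2$.
- **Hoeffding** [7, Theorem 4]. For a continuous convex function of the sum of a sample from a finite population, the expectation under sampling without replacement is at most that under sampling with replacement.
- **Burkholder** [3]. Real martingale differences $\xi_t$ satisfy $\|\sum_t\xi_t\|_{L^4}\le C(\sum_t\|\xi_t\|_{L^4}^2)^{1/2}$.
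- **Khintchine** [13]. For independent fair signs $\epsilon_r$ and real numbers $a_r$, we have $\mathbb E|\sum_r\epsilon_ra_r|\ge(\frac12\sum_ra_r^2)^{1/2}$.

## 5 The rate for PES partitions

In this section we prove the upper bound of Theorem 2. Let $\Pi$ be a PES partition of $[n]$ and put $s=\lfloor n/3\rfloor$. We may assume $5\le k\le s$, since $k^4/n^2\ge1$ when $k>s$. Put
$$J=\{s+1,\dots,s+k\},\qquad\eta=6/s^2.$$
By stationarity, $\Pi|_J$ has law $P_k$.

Call an element of $J$ *old* if its block meets $[s]$, and *fresh* otherwise. A pair $i<j$ in $J$ is a *link* if $i$ is a starter of $\Pi$ and $j$ belongs to its block.

**Lemma 9.** *For any two distinct pairs in $J$, the probability that both are links is at most $\eta$.*

**Proof.** Let the pairs be $(i,j)$ and $(i',j')$. Suppose first that $i=i'$. If both are links, then $\{i,j,j'\}$ is a block of the restriction to $[s]\cup\{i,j,j'\}$. By Proposition 5, this has probability at most $2/s^2$.

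Now let $i<i'$. If both pairs can be links, the four positions are distinct. Let $R=\{s+k+1,\dots,2s+k\}\subseteq[n]$. For $t\in J$, let $N_t$ be the number of elements of $R$ in the block of $t$ if $t$ is a starter, and $N_t=0$ otherwise. Proposition 5 gives
$$\mathbb EN_t^2\le\frac s{s+1}+\frac{2s(s-1)}{(s+1)(s+2)}\le3.$$

Choose distinct $u,u'\in R$, and use (M) to move $j$ to $u$ and $j'$ to $u'$. The starter $i$ stays in place. The starter $i'$ goes to $i''$, which is $i'-1$ if $j<i'$ and $i'$ otherwise. So the probability $p$ that both pairs are links is at most the probability that $i$ and $i''$ are starters whose blocks contain $u$ and $u'$, respectively. Summing over $u,u'$ and applying the Cauchy–Schwarz inequality, we get
$$s(s-1)\,p\le\mathbb E[N_iN_{i''}]\le3.$$
Hence $p\le\eta$. ∎

For $i<j$ in $J$, let $B_{ij}$ be the event that $\{i,j\}$ is a block of $\Pi_{s+k}$. Define a finite measure on $\mathcal P_{k-2}$ by
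$$\nu_a(\omega)=\mathbb P\big(B_{ij},\ \Pi|_{J\setminus\{i,j\}}=\omega\big),\qquad a=i-s-1\in\{0,\dots,k-2\}.$$
By (M), it does not depend on $j$. The next proposition shows that it hardly depends on $a$ either. This is the cancellation mentioned in the introduction.

**Proposition 10.** *There is a permutation-invariant measure $\nu$ on $\mathcal P_{k-2}$ such that $\|\nu_a-\nu\|\le6k^2\eta$ for all $0\le a\le k-2$.*

**Proof.** Take $i=s+1$ and $j=s+k$. Let $\nu$ be the part of $\nu_0$ that comes from the event that $(i,j)$ is the only link. On this event, the shape of $\Pi_{s+k}$ lists the blocks that meet $[s]$, then one pair, and then singletons. Permuting the positions strictly between $i$ and $j$ preserves both the event and the shape. So $\nu$ is permutation-invariant. By Lemma 9, $\|\nu_0-\nu\|\le k^2\eta/2$.

Let $\sigma$ be the cyclic permutation of $[k-2]$ that moves the last element to the front. Since $\sigma\nu=\nu$, it suffices to show that
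$$\|\nu_a-\sigma\nu_{a-1}\|\le5k\eta,\qquad1\le a\le k-2. \tag{8}$$

Name the $k$ elements of the window as one element $x$ and a string $V$ of $k-1$ elements. Mark the $a$th and the last element of $V$. We compare two placements in $J$: first $(x,V)$, and second $(V,x)$.

In each placement, consider the law of the partition of $\{x\}\cup V$, restricted to the event that the marked pair is a block of $\Pi_{s+k}$. Call these measures $\mu$ and $\mu'$. The left side of (8) equals $\|\mu-\mu'\|$. Decompose
$$\mu=\mu_{\rm o}+\mu_{\rm l}+\mu_{\rm f},$$
and likewise $\mu'$, according to whether $x$ is old, is fresh and not a singleton of $\Pi_{s+k}$, or is a singleton of $\Pi_{s+k}$.

If $x$ is old, then (M) moves it from one end of the window to the other. So $\mu_{\rm o}=\mu'_{\rm o}$.

If $x$ is fresh and not a singleton, then it belongs to a link, which differs from the link formed by the marked pair. By Lemma 9, each of $\mu_{\rm l}$ and $\mu'_{\rm l}$ has mass at most $k\eta$.

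For the remaining parts, let a superscript $V$ denote the image of a measure under restriction to $V$. Let $\lambda$ be the law of the partition of $V$ placed at $s+1,\dots,s+k-1$, restricted to the event that the marked pair is a block of $\Pi_{s+k-1}$. Then $\lambda-\mu'^V$ is a non-negative measure. Its mass is the probability that the marked pair and $s+k$ form a block of $\Pi_{s+k}$, which is at most $\eta$ by Proposition 5.

By stationarity, $\lambda$ is also obtained by placing $V$ at $s+2,\dots,s+k$ and requiring the marked pair to be a block of $\Pi|_{\{2,\dots,s+k\}}$. So $\lambda-\mu^V$ is non-negative too. Its mass is the probability that the marked pair and $1$ form a block of $\Pi_{s+k}$, which is again at most $\eta$. Hence $\|\mu^V-\mu'^V\|\le2\eta$.

When $x$ is a singleton, the partition of $V$ determines that of $\{x\}\cup V$. Since the old parts agree,
$$\|\mu_{\rm f}-\mu'_{\rm f}\|=\|\mu_{\rm f}^V-\mu_{\rm f}'^V\|\le\|\mu^V-\mu'^V\|+\|\mu_{\rm l}\|+\|\mu'_{\rm l}\|\le2\eta+2k\eta.$$
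Altogether $\|\mu-\mu'\|\le2\eta+4k\eta$, which proves (8). ∎

**Proof of the upper bound in Theorem 2.** Let $L$ be the number of links and let $Z=\sum_{i<j}1_{B_{ij}}$. Then $Z\le L$, and $Z=1$ when $L=1$. Therefore
$$\big|1-1_{\{L=0\}}-Z\big|\le\binom L2.$$
By Lemma 9, the right side has expectation at most $k^4\eta/8$. So, up to an $\ell^1$ error of $k^4\eta/8$, the law of $\Pi|_J$ is the sum of its restrictions to the event $\{L=0\}$ and to the events $B_{ij}$.

On $\{L=0\}$, all fresh elements are singletons of $\Pi_{s+k}$. Permuting $J$ then preserves the shape of $\Pi_{s+k}$, so the restriction to this event is permutation-invariant.

The restriction to $B_{ij}$ is obtained from $\nu_{i-s-1}$ by inserting the block $\{i,j\}$. Replace each $\nu_a$ by the measure $\nu$ of Proposition 10. This costs at most $\binom k2\,6k^2\eta\le3k^4\eta$, and it makes the sum over all pairs $i<j$ permutation-invariant.

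By (1) and $s\ge n/4$, we conclude that
$$d(\Pi_k)\le4k^4\eta\le384\,k^4/n^2.$$ ∎

## 6 The rate for spreadable partitions

We prove Theorem 3(i) in three steps. We first bound the effect of one adjacent transposition. We then show that squared distances add up, within a constant factor, when one element is moved past many others. Finally we pass to arbitrary permutations.

### 6.1 Adjacent transpositions

A finite random sequence is *spreadable* if all its subsequences of a given length have the same law. The next proof selects a conditioning set by telescoping entropies, as in [1] and [11]. Comparison with an explicit predictor gives the order $1/m^2$, which is the order in Stam's bound [12] for sampling without replacement.

**Lemma 11.** *Let $X_1,\dots,X_{3m}$ be a spreadable sequence with values in a set of size $b$. Let $Q$ be the law of $(X_1,X_2)$ and $Q^\top$ the law of $(X_2,X_1)$. Then $\Delta(Q,Q^\top)\le16b/m^2$.*

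**Proof.** Let $h_t$ be the conditional entropy of $X_{t+1}$ given $X_1,\dots,X_t$. By spreadability, given $X_1,\dots,X_t$, all later terms have the same conditional law. Hence $h_t-h_{t+1}$ is the conditional mutual information of $X_{t+1}$ and $X_{t+2}$ given $X_1,\dots,X_t$.

Let $N_a$ and $N'_a$ count the occurrences of the letter $a$ among the first $m$ and the last $m$ terms. Put $\mu_a=N_a'/m$ and $\nu_a=(N_a+1)/m$. By concavity of entropy,
$$h_{2m}\ge-\mathbb E\sum_a\mu_a\log\mu_a.$$
The probability vector $\nu/(1+b/m)$ is a function of $X_1,\dots,X_m$. Using it as a predictor, we get
$$h_m\le-\mathbb E\sum_a\mu_a\log\nu_a+\log(1+b/m).$$
Since $\log(1+b/m)\le b/m=\sum_a(\nu_a-\mu_a)$ and $\log x\le x-1$, it follows that
$$h_m-h_{2m}\le\mathbb E\sum_a\frac{(\mu_a-\nu_a)^2}{\nu_a}=\frac1m\sum_a\mathbb E\,\frac{(N_a'-N_a-1)^2}{N_a+1}. \tag{9}$$

The indicators $1_{\{X_t=a\}}$ are exchangeable, by inclusion–exclusion. So, given $N_a+N'_a=N$, the count $N_a$ is the sum of $N$ draws without replacement from $m$ ones and $m$ zeros. The function $x\mapsto(N-2x-1)^2/(x+1)$ is convex for $x\ge0$. By Hoeffding's inequality, the conditional expectation of the $a$th summand in (9) is at most
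$$\sum_{x=0}^N\binom Nx2^{-N}\frac{(N-2x-1)^2}{x+1}\le\frac2{N+1}\,\mathbb E(N+1-2Y)^2=2,$$
where $Y$ is binomial with parameters $N+1$ and $1/2$.

Thus $h_t-h_{t+1}\le2b/m^2$ for some $m\le t<2m$. Given $X_1,\dots,X_t$, let $\widetilde Q$ be the law of $(X_{t+1},X_{t+2})$. Its two marginals are the same law $p$. By (7),
$$\Delta(\widetilde Q,\widetilde Q^\top)\le2H^2(\widetilde Q,\widetilde Q^\top)\le8H^2(\widetilde Q,p\otimes p)\le8\,\mathrm{KL}(\widetilde Q\,\|\,p\otimes p).$$
Take expectations, and use $\mathbb E\widetilde Q=Q$ and the convexity of $\Delta$. ∎

**Lemma 12.** *Let $\Pi$ be a spreadable partition of $[n]$, let $2\le K\le n/2$, and let $\tau$ be the transposition of $i$ and $i+1$ in $[K]$. Then $\Delta(P_K,\tau P_K)\le C\beta_K/n^2$.*

**Proof.** Let $O$ consist of the first $i-1$ and the last $K-i-1$ elements of $[n]$. Condition on $\Pi|_O=\omega$, and let $b(\omega)$ be the number of blocks of $\omega$. Give each of the $n-K+2$ remaining elements the index of the block of $\omega$ that it joins, or the value $0$ if it joins none. The resulting sequence is conditionally spreadable and takes at most $b(\omega)+1$ values. Let $Q_\omega$ be the conditional law of its first two terms.

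The restriction of $\Pi$ to $O\cup\{i,i+1\}$ has law $P_K$. It is determined by $\omega$ and the two values, unless both values are $0$. In that case both possible partitions are fixed by $\tau$. Therefore
$$\Delta(P_K,\tau P_K)=\sum_\omega\mathbb P(\Pi|_O=\omega)\,\Delta(Q_\omega,Q_\omega^\top).$$
Apply Lemma 11 with $m=\lfloor(n-K+2)/3\rfloor\ge n/6$, and note that $\mathbb E[b(\Pi|_O)+1]\le2\beta_K$. ∎

### 6.2 Moving one element

Let $o$ be a linear ordering of a set $E$ of at most $n$ names. Place the names at positions $1,\dots,\#E$ in this order, and let $P^o$ be the law of the partition of $E$ induced by $\Pi$. By spreadability, the restriction of $P^o$ to a subset of $E$ is the law associated with the induced ordering of that subset.

Assume $2\le k\le n/10$, and let $e$ be the maximum of $\Delta(P_K,\tau P_K)$ over $2\le K\le5k$ and adjacent transpositions $\tau$. Since $\beta_{5k}\le5\beta_k$, Lemma 12 gives
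$$e\le C\beta_k/n^2. \tag{10}$$

The triangle inequality alone would bound the squared distance caused by moving one element past $k$ others by a multiple of $k^2e$. We need a multiple of $ke$.

**Proposition 13.** *If two orderings $o,o'$ of $k$ names differ only in the position of one name, then $\Delta(P^o,P^{o'})\le160\,ke$.*

**Proof.** Fix a string $A$ of names. For a name $y$, a string $W$ of $t$ names and a string $R$ of $r$ names, put
$$g(t,r)=\Delta\big(P^{AyWR},P^{AWyR}\big).$$
Then $g(0,r)=0$, and $g(t,r)$ is non-decreasing in $r$. We first show that, when $t\ge1$ and at most $5k$ names are involved,
$$g(t,r)-g(t-1,r)\le2\big[g(t-1,r+1)-g(t-1,r)\big]+32e. \tag{11}$$

Write $W=W'w$, and consider the three laws
$$U=P^{AyW'wR},\qquad V=P^{AW'wyR},\qquad V'=P^{AW'ywR}.$$
Then $\Delta(U,V)=g(t,r)$, $\Delta(U,V')=g(t-1,r+1)$ and $H^2(V,V')\le e$. After deleting $w$, the laws $V$ and $V'$ have a common image $V_0$. The image $U_0$ of $U$ satisfies $\Delta(U_0,V_0)=g(t-1,r)$.

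For a partition $\pi$ of all the names, let $\pi_0$ be its restriction without $w$, and put
$$z(\pi)=\frac{U_0(\pi_0)-V_0(\pi_0)}{U_0(\pi_0)+V_0(\pi_0)}\in[-1,1],\qquad\psi_z(u,v)=\frac{(1-z)u-(1+z)v}{\sqrt{u+v}},$$
again with $0/0=0$. Expanding the square and summing first over all $\pi$ with a given $\pi_0$, we find
$$\Delta(U,V)-\Delta(U_0,V_0)=\sum_\pi\psi_{z(\pi)}\big(U(\pi),V(\pi)\big)^2.$$
The same identity holds with $V'$ in place of $V$. For $x>0$,
$$\Big|\frac{\partial}{\partial x}\psi_z(u,x^2)\Big|=\frac{x\,[(3+z)u+(1+z)x^2]}{(u+x^2)^{3/2}}\le4.$$
Hence $\psi_z(u,v)^2\le2\psi_z(u,v')^2+32(\sqrt v-\sqrt{v'})^2$. Summing over $\pi$ proves (11).

Up to interchanging $o$ and $o'$, we have $\Delta(P^o,P^{o'})=g(t_0,r_0)$, where $\#A+1+t_0+r_0=k$. For $0\le t\le t_0$ and $j\ge0$, put
$$w_t(j)=(4k-2t-j)_+,\qquad G(t)=\sum_{j\ge0}w_t(j)\,g(t,r_0+j).$$
All terms with non-zero weight involve at most $5k$ names, and
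$$2k^2\le\sum_jw_t(j)\le10k^2.$$

For $t\ge1$, multiply (11) with $r=r_0+j$ by $w_t(j)$ and sum over $j$. In the resulting upper bound for $G(t)$, the coefficient of $g(t-1,r_0+j)$ is $-w_t(0)$ for $j=0$. For $j\ge1$ it is
$$w_t(j)+2\big(w_t(j-1)-w_t(j)\big).$$
In both cases it is at most $w_{t-1}(j)$. So $G(t)\le G(t-1)+320k^2e$. As $G(0)=0$, monotonicity in $r$ gives
$$2k^2g(t_0,r_0)\le G(t_0)\le320k^3e.$$ ∎

### 6.3 Arbitrary permutations

**Proof of Theorem 3(i).** The bound is trivial for $k=1$ and for $k>n/10$, so assume $2\le k\le n/10$.

Let $o$ be the ordering of $[k]$ induced by i.i.d. uniform variables $U_1,\dots,U_k$. Let $o'$ be an independent copy of $o$, and let $o^{(j)}$ be obtained from $o$ by resampling $U_j$. Apply the Efron–Stein inequality to $\sqrt{P^o(\pi)}$ and sum over $\pi\in\mathcal P_k$. With (7) and Proposition 13, this gives
$$\mathbb EH^2(P^o,P^{o'})\le\sum_{j=1}^k\mathbb EH^2\big(P^o,P^{o^{(j)}}\big)\le160k^2e.$$
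The left side equals $\mathbb EH^2(P_k,\sigma P_k)$ for a uniform permutation $\sigma$. By (1), (7) and (10),
$$d(\Pi_k)\le\tfrac12\,\mathbb E\|P_k-\sigma P_k\|\le(160k^2e)^{1/2}\le C\,\frac{k\sqrt{\beta_k}}n.$$ ∎

## 7 Further problems and related work

The main remaining problem is to close the gap between the exponents $7/6$ and $3/2$ in Corollary 4. Lemma 12 treats all blocks as if they could be told apart. In Example 8 we tell them apart by their sizes, and a sample of size $k$ can separate only about $k^{1/3}$ block frequencies in this way. We conjecture that $\delta_{\rm spr}(n,k)\asymp\min(1,k^{7/6}/n)$ for $k\ge5$. By Sections 6.2 and 6.3, the upper bound would follow if $\beta_K$ could be replaced by $K^{1/3}$ in Lemma 12.

The case $k=4$ for spreadable partitions is not covered by our lower bounds. The four-element marginal in [6, Example 1] is not exchangeable, so $\delta_{\rm spr}(5,4)>0$. Theorem 3(i) gives $\delta_{\rm spr}(n,4)=O(1/n)$, but we do not know the exact order.

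The finite de Finetti theorems of [1, 4, 12] start from an exchangeable sequence and approximate a short initial segment by a mixture of i.i.d. sequences. Our results concern the preceding step, from a weaker symmetry to exchangeability. The same step could be studied for compositions and hierarchies. There, spreadability does not imply exchangeability even on $\mathbb N$, so the limiting class would have to be enlarged.

## A Proof of Lemma 7

Symmetry of $F_N$ follows from (3), since an i.i.d. sequence is invariant in law under reversal. Clearly $F_0=F_1=0$.

Put $h_t=g_t-m$ and $G_t=g_1\cdots g_t$, with $G_0=1$. Both $\cos\varphi$ and $m$ lie in $[1-\rho^2,1]$. So $h_t$ is centred, $|h_t|\le2\rho$ and $\langle h_t\rangle=0$. We have
$$G_N-m^N=\sum_{t=1}^Nm^{N-t}G_{t-1}h_t.$$
The summands are martingale differences and $|G_{t-1}|=1$. Burkholder's inequality, applied to each of the four coordinates, gives $\|G_N-m^N\|_{L^4}\le C\rho\sqrt N$.

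Since $\langle h_t\rangle=0$, taking $\mathbf k$-coefficients yields
$$F_N=\sum_{t=1}^Nm^{N-t}\big\langle(G_{t-1}-m^{t-1})h_t\big\rangle.$$
These are again martingale differences, each of $L^4$ norm at most $C\rho^2\sqrt N$. A second application of Burkholder's inequality gives $\|F_N\|_{L^4}\le C\rho^2N$.

Finally, expand
$$F_N=\sum_{S\subseteq[N]}m^{N-\#S}\Big\langle\prod_{t\in S}h_t\Big\rangle,$$
with products in increasing order of $t$. Each term is linear in every $h_t$ that it contains, so distinct terms are orthogonal. Moreover $\langle h_th_{t'}\rangle=\langle g_tg_{t'}\rangle$. Keeping only the terms with $\#S=2$ gives the lower bound on $\mathbb EF_N^2$. ∎
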